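# A short proof of the Koskela–Rajala–Zhang characterization of planar Sobolev extension domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koskela, Rajala and Zhang characterized the bounded simply connected planar $W^{1,p}$-extension domains, $1<p<2$, by a curve condition in the complement. We give a short, self-contained proof. For necessity we extend the function $\arg\frac{z-a}{z-b}$. For sufficiency we extend $\nabla u$ to a curl-free field by the Hahn–Banach theorem. For the homogeneous seminorm the proof also covers unbounded domains, and it bounds the curve constant by the optimal power of the extension constant.

## 1. Introduction

Throughout, $1<p<2$ and $q=p/(p-1)>2$. For a domain $\Omega\subsetneq\mathbb R^2=\mathbb C$ put
$$K=\mathbb R^2\setminus\Omega,\qquad d(x)=\operatorname{dist}(x,\Omega).$$
Thus $d=\operatorname{dist}(\cdot,\partial\Omega)$ on $K$. Curves are rectifiable, and $0^{1-p}=\infty$. For $A\ge1$ consider the following condition.

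**(C$_A$)** Any $a,b\in K$ are joined by a curve $\gamma\subset K$ with $\displaystyle\int_\gamma d^{1-p}\,ds\le A|a-b|^{2-p}$.

As in [KRZ], $\Omega$ is a *$W^{1,p}$-extension domain* if there is a map $E:W^{1,p}(\Omega)\to W^{1,p}(\mathbb R^2)$, not necessarily linear, with $Eu|_\Omega=u$ and $\|Eu\|_{W^{1,p}(\mathbb R^2)}\le C\|u\|_{W^{1,p}(\Omega)}$.

**Theorem 1** (Koskela–Rajala–Zhang). *A bounded simply connected domain $\Omega\subset\mathbb R^2$ is a $W^{1,p}$-extension domain if and only if (C$_A$) holds for some $A$.*

We prove a scale-invariant version. Let $L^{1,p}(\Omega)=\{u\in W^{1,p}_{\rm loc}(\Omega):\nabla u\in L^p(\Omega)\}$, and for $N\ge1$ consider the following condition.

**(E$_N$)** Every $u\in L^{1,p}(\Omega)$ has an extension $U\in L^{1,p}(\mathbb R^2)$ with $\|\nabla U\|_{L^p(\mathbb R^2)}\le N\|\nabla u\|_{L^p(\Omega)}$.

**Theorem 2.** *Let $\Omega\subsetneq\mathbb R^2$ be a simply connected domain, bounded or not.*

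*(a) (E$_N$) implies (C$_A$) with $A=C(p)N^p$.*

*(b) (C$_A$) implies (E$_N$) with $N$ depending only on $p$ and $A$.*

Theorem 1 follows by a standard argument, included in Section 5.

### Previous work

The proof in [KRZ], a paper of 70 pages, treats Jordan domains first. It uses interior and exterior Riemann maps, capacity estimates and the theory of John domains. Its extension operator reflects Whitney squares by means of their shadows along hyperbolic rays, and relies on a density theorem of Lewis and a removability theorem of Jones and Smirnov. Each implication then needs its own approximation by Jordan domains.

García-Bravo, Rajala and Takanen [GRT] gave a second proof of necessity, through sets of finite perimeter and Whitney decompositions. For bounded domains they obtained $A\le C(p,\varepsilon)N^{\frac{4+4p-p^2}{2-p}+\varepsilon}$. Zhang [Z] related the curve condition to the duality of $p$- and $q$-capacities, but refers to [KRZ] for the passage from capacities to general Sobolev functions. I know of no other proof of sufficiency. The companion theorem for exponents above 2 is due to Buckley and Koskela [BK] and Shvartsman [S1].

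### What is new

The main contribution is the proof. Both directions use the pairing $\int\nabla u\wedge\nabla v$ directly on the given domain. No Riemann map, Whitney decomposition, John property, density theorem or approximation of the domain is needed, and nothing has to be known about the size or removability of $\partial\Omega$. Only textbook facts are quoted.

There are two by-products. Theorem 2 covers unbounded domains, which [KRZ] leaves aside. The bound $C(p)N^p$ improves that of [GRT], and its exponent is optimal (Section 5).

Several ingredients are adapted from earlier work and are proved here in full.

- Inequality (1), the self-improvement along minimizing curves, and its use for a Morrey-type estimate follow ideas of Shvartsman [S1]; see also [KRZ, Section 2]. The absorption in Lemma 4 is that of Gehring's lemma [G].
- McShane's formula for a metric built from a maximal function appears in [S2].
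- Inequality (4) is a pointwise Hardy inequality in the sense of [H, KM].
- Testing with a weighted distance function is familiar from [BK]. Pairing a circle-valued map with a Lipschitz function is familiar from minimal connections [BCL]. The test functions in [KRZ] are also modelled on an angle.

## 2. Preliminaries

We write $X\wedge Y=X_1Y_2-X_2Y_1$. The mean of $f$ over $S$ is $\langle f\rangle_S$, and $\|\cdot\|_r$ is the norm of $L^r(\mathbb R^2)$. The Hardy–Littlewood maximal operator $M$ is bounded on $L^r$ for $r>1$. We use three standard facts.

**(F1)** If $V$ is open, $f\in W^{1,1}_{\rm loc}(V)$, and $v$ is Lipschitz with compact support in $V$, then $\int_V\nabla f\wedge\nabla v=0$. Conversely, if $G\in L^p(\mathbb R^2;\mathbb R^2)$ and $\int G\wedge\nabla v=0$ for all $v\in C_c^\infty(\mathbb R^2)$, then $G=\nabla U$ for some $U\in L^{1,p}(\mathbb R^2)$. Both statements follow from the smooth case by mollification.

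**(F2)** If $x$ is a Lebesgue point of $h\in W^{1,1}_{\rm loc}(\mathbb R^2)$, then $\langle|h-h(x)|\rangle_{B(x,r)}\le Cr\,M|\nabla h|(x)$ for all $r>0$. This is the Poincaré inequality, summed over the discs $B(x,2^{-j}r)$.

**(F3)** If $\rho\ge0$ is a bounded Borel function and $|w(x)-w(y)|\le\int_{[x,y]}\rho\,ds$ for all $x,y$, then $w$ is Lipschitz and $|\nabla w|\le2\rho$ a.e. This follows by differentiating along lines parallel to the axes.

Since $d$ is 1-Lipschitz, a curve $\gamma$ of length $\ell$ starting at $a$ satisfies, for every $\varepsilon\ge0$,
$$\int_\gamma(d+\varepsilon)^{1-p}\,ds\ \ge\ \int_0^\ell(d(a)+\varepsilon+t)^{1-p}\,dt\ \ge\ \ell^{2-p}-(d(a)+\varepsilon)^{2-p}.\tag{1}$$
For $\varepsilon>0$ let
$$D_\varepsilon(a,b)=\inf_\gamma\int_\gamma(d+\varepsilon)^{1-p}\,ds,$$
where the infimum is over *all* curves in the plane from $a$ to $b$. As $\varepsilon\downarrow0$, this increases to a limit $D(a,b)\in[0,\infty]$. Every curve from $a$ to $b$ has $\int_\gamma d^{1-p}\,ds\ge D(a,b)$.

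**Lemma 3.** *If $a\ne b$ and $D(a,b)<\infty$, then some curve $\gamma\subset K$ from $a$ to $b$ has $\int_\gamma d^{1-p}\,ds=D(a,b)$.*

*Proof.* Choose curves $\gamma_n$ from $a$ to $b$, parametrized on $[0,1]$ with constant speed $\ell_n$, such that $\int_{\gamma_n}(d+\frac1n)^{1-p}\,ds\le D(a,b)+\frac1n$. By (1) the $\ell_n$ are bounded. Along a subsequence, $\ell_n\to\ell>0$ and $\gamma_n$ converges uniformly to an $\ell$-Lipschitz curve $\gamma$. Fatou's lemma gives
$$\int_\gamma d^{1-p}\,ds\le\ell\int_0^1d(\gamma(t))^{1-p}\,dt\le D(a,b).$$
In particular $d(\gamma(t))>0$ for a.e. $t$, so the relatively open set $\gamma^{-1}(\Omega)$ is empty. ∎

## 3. Necessity: proof of Theorem 2(a)

Assume (E$_N$). In this section $C$ depends only on $p$. In Steps 1–3, fix distinct $a,b\in\partial\Omega$.

**Step 1: extend the angle.** The local branches of $\arg\frac{z-a}{z-b}$ have a common gradient $\theta$, and
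$$|\theta(z)|=\frac{|a-b|}{|z-a|\,|z-b|},\qquad \|\theta\|_p^p=C|a-b|^{2-p}.$$
The integral converges near $a$ and $b$ because $p<2$, and at infinity because $p>1$. For a compactly supported Lipschitz function $v$, polar coordinates give
$$\int\nabla\arg(z-a)\wedge\nabla v=-\int_0^{2\pi}\!\!\int_0^\infty\partial_r\big[v(a+re^{it})\big]\,dr\,dt=2\pi v(a).$$
Hence $\int\theta\wedge\nabla v=2\pi(v(a)-v(b))$.

Since $\Omega$ is simply connected, $\arg\frac{z-a}{z-b}$ has a smooth branch $u$ on $\Omega$. Let $U$ be its extension from (E$_N$), and put $X=\theta-\nabla U$. Then
$$\|X\|_p^p\le CN^p|a-b|^{2-p}.\tag{2}$$

The function $\phi=\arg\frac{z-a}{z-b}-U$ is defined modulo $2\pi$ and vanishes modulo $2\pi$ on $\Omega$. The functions $\sin\phi$ and $\cos\phi$ are single-valued and bounded. They are locally absolutely continuous on almost every line parallel to an axis, with gradients $X\cos\phi$ and $-X\sin\phi$. So they belong to $L^{1,p}(\mathbb R^2)$. Put $h=1-\cos\phi$. Then
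$$0\le h\le2,\qquad h=0\text{ on }\Omega,\qquad|\nabla h|\le|X|,\qquad hX=\theta-\nabla(U+\sin\phi).$$
By (F1), every compactly supported Lipschitz function $v$ satisfies
$$2\pi\big(v(a)-v(b)\big)=\int_{\mathbb R^2}hX\wedge\nabla v.\tag{3}$$

**Step 2: $h$ is small near $\Omega$.** Fix $\varepsilon>0$. We claim that at every Lebesgue point $x\ne a$ of $h$,
$$\frac{h(x)}{d(x)+\varepsilon}\le C\,M|X|(x)+\frac4{|x-a|}.\tag{4}$$
Let $r=d(x)+\varepsilon$. If $|x-a|<2r$, then (4) follows from $h\le2$.

Suppose that $|x-a|\ge2r$, and let $r<t<2r$. The connected set $\Omega$ has points inside the circle $S_t=\partial B(x,t)$, because $d(x)<t$. It has points outside $S_t$, because $a\in\partial\Omega$. Being open, it therefore contains an arc of $S_t$.

For a.e. such $t$, the restriction of $h$ to $S_t$ belongs to $W^{1,1}(S_t)$ and vanishes on an arc. Hence $\int_{S_t}h\,ds\le2\pi t\int_{S_t}|\nabla h|\,ds$. Integrating in $t$ gives $\langle h\rangle_Y\le Cr\,M|X|(x)$ for the annulus $Y=B(x,2r)\setminus B(x,r)$. By (F2), also $|h(x)-\langle h\rangle_Y|\le Cr\,M|X|(x)$. This proves (4).

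**Step 3: test with the weighted distance.** Put
$$L=D_\varepsilon(a,b)<\infty,\qquad v(x)=\big(L-D_\varepsilon(a,x)\big)_+.$$
Then $v(a)=L$ and $v(b)=0$. By (F3), $v$ is Lipschitz and $|\nabla v|\le2(d+\varepsilon)^{1-p}$ a.e. By (1), $v$ vanishes outside the disc $B=B(a,R)$, where $R^{2-p}=L+\varepsilon^{2-p}$.

Use (3) and the bound $h\le2h^{p-1}$, followed by Hölder's inequality, (4) and the maximal theorem:
$$
\begin{aligned}
2\pi L&\le4\int_B|X|\Big(\frac h{d+\varepsilon}\Big)^{p-1}
\le4\|X\|_p\Big(\int_B\Big(\frac h{d+\varepsilon}\Big)^p\Big)^{1/q}\\
&\le C\|X\|_p\big(\|X\|_p^p+R^{2-p}\big)^{1/q}.
\end{aligned}
$$
Young's inequality gives $L\le C\|X\|_p^p+\frac12R^{2-p}$. By the choice of $R$ and (2),
$$D_\varepsilon(a,b)=L\le CN^p|a-b|^{2-p}+\varepsilon^{2-p}.$$
Let $\varepsilon\downarrow0$. Lemma 3 gives the required curve from $a$ to $b$.

**Step 4: arbitrary endpoints.** Let $a,b\in K$ with $d(a)\ge d(b)$. If $d(a)\ge|a-b|$, then $[a,b]\subset K$ and $d(x)\ge|x-b|$ on this segment. So $\int_{[a,b]}d^{1-p}\,ds\le|a-b|^{2-p}/(2-p)$.

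Otherwise let $a',b'\in\partial\Omega$ be nearest points to $a,b$. Then $|a-a'|,|b-b'|\le|a-b|$ and $|a'-b'|\le3|a-b|$. The case just treated applies to $[a,a']$ and $[b,b']$, and Step 3 joins $a'$ to $b'$ if they differ. Concatenating these curves completes the proof. ∎

## 4. Sufficiency: proof of Theorem 2(b)

Assume (C$_A$). In this section $C$ depends only on $p$ and $A$. Put
$$\kappa=\frac{p-1}{16A},\qquad P=p+\kappa,\qquad Q=\frac P{P-1}\in(1,q).$$
We first show that minimizing curves satisfy the curve condition with the larger exponent $P$.

**Lemma 4.** *Any distinct $a,b\in\partial\Omega$ are joined by a curve $\gamma:[0,\ell]\to K$, parametrized by arc length, such that $\delta=d\circ\gamma$ satisfies*
$$|t-t'|\le C\big(\delta(t)+|\gamma(t)-\gamma(t')|\big)\quad\text{for all }t,t'\in[0,\ell],\tag{5}$$
$$\int_0^\ell\delta^{1-P}\,dt\le2A\,\ell^{2-P}.\tag{6}$$
*In particular $\ell\le C|a-b|$.*

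*Proof.* Take the minimizing curve from Lemma 3. Its subarcs are also minimizing, so (C$_A$) gives, for $t<t'$,
$$\int_t^{t'}\delta^{1-p}\le A|\gamma(t)-\gamma(t')|^{2-p}\le A(t'-t)^{2-p}.\tag{7}$$
Together with (1), this proves (5). Note that $\delta$ is 1-Lipschitz and $\delta(0)=0$, so $\delta\le\ell$.

Given $0<\tau\le\ell$, divide $[0,\ell]$ into intervals $I$ with $\tau/2\le|I|\le\tau$. By (7), each satisfies $\int_I\delta^{1-p}\le2A\tau^{1-p}|I|$. Those that meet $\{\delta\le\tau\}$ lie in $\{\delta\le2\tau\}$. Hence
$$\int_{\{\delta\le\tau\}}\delta^{1-p}\,dt\le2A\,\tau^{1-p}\,|\{\delta\le2\tau\}|.$$

For $0<\eta<\ell$ put $\delta_\eta=\max(\delta,\eta)$ and $J=\int_0^\ell\delta^{1-p}\delta_\eta^{-\kappa}\,dt<\infty$. Multiply the last inequality by $\kappa\tau^{-1-\kappa}$ and integrate over $\eta<\tau<\ell$. Fubini's theorem gives
$$J-\ell^{-\kappa}\int_0^\ell\delta^{1-p}\,dt\ \le\ \frac{2A\kappa}{p-1}\int_0^\ell\Big(\frac{\delta_\eta}2\Big)^{1-p-\kappa}dt\ \le\ \frac{8A\kappa}{p-1}\,J=\frac J2.$$
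By (7), $J\le2A\ell^{2-P}$. Letting $\eta\downarrow0$ proves (6). ∎

Next we show that the boundary values of a test function are controlled by its gradient on $K$ alone.

**Lemma 5.** *For every $v\in C_c^\infty(\mathbb R^2)$ there is a bounded Lipschitz function $w$ on $\mathbb R^2$ such that*
$$w=v\ \text{ on }\partial\Omega,\qquad\|\nabla w\|_q\le C\|\nabla v\|_{L^q(K)}.$$

*Proof.* Put $f=|\nabla v|\chi_K$ and $g=(M(f^Q))^{1/Q}$. The function $g$ is bounded and Borel. Since $Q<q$, we have $\|g\|_q\le C\|f\|_q$.

Let $a,b\in\partial\Omega$ be distinct, and take $\gamma,\delta,\ell$ from Lemma 4. For $|\xi|<\frac12$, the curve $t\mapsto\gamma(t)+\delta(t)\xi$ is 2-Lipschitz and runs from $a$ to $b$. So
$$|v(a)-v(b)|\le2\int_0^\ell|\nabla v(\gamma(t)+\delta(t)\xi)|\,dt.$$
For a.e. $t$ we have $\delta(t)>0$, and the disc $B_t=B(\gamma(t),\delta(t)/2)$ lies in $K\cap B(a,2\ell)$. Average over $\xi$, then apply the inequalities of Hölder and Jensen:
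$$|v(a)-v(b)|\le2\int_0^\ell\langle f\rangle_{B_t}\,dt\le2\Big(\int_0^\ell\delta^{1-P}\,dt\Big)^{1/P}\Big(\int_0^\ell\delta(t)\,\langle f^Q\rangle_{B_t}\,dt\Big)^{1/Q}.$$

If $x\in B_t$, then $\frac23d(x)<\delta(t)<2d(x)$ and $|\gamma(t)-x|<d(x)$. By (5), the set $\{t:x\in B_t\}$ therefore has diameter at most $Cd(x)$. Consequently
$$\int_0^\ell\delta(t)\,\langle f^Q\rangle_{B_t}\,dt=\frac4\pi\int f(x)^Q\int_{\{t:\,x\in B_t\}}\frac{dt}{\delta(t)}\,dx\le C\int_{B(a,2\ell)}f^Q.$$
Combine this with (6) and $|a-b|\le\ell\le C|a-b|$. For every $z$ with $|z-a|\le|a-b|$ we have $B(a,2\ell)\subset B(z,3\ell)$, and so
$$|v(a)-v(b)|\le C\ell\,\langle f^Q\rangle_{B(a,2\ell)}^{1/Q}\le C_0|a-b|\,g(z),$$
with $C_0=C_0(p,A)$.

Every curve $\sigma$ in the plane from $a$ to $b$ has an initial arc of length $|a-b|$, and this arc consists of such points $z$. Thus
$$|v(a)-v(b)|\le C_0\int_\sigma g\,ds.\tag{8}$$
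Define
$$w_0(x)=\inf\Big\{v(a)+C_0\int_\sigma g\,ds:\ a\in\partial\Omega,\ \sigma\text{ a curve from }a\text{ to }x\Big\},$$
and let $w=\min(w_0,\max v)$. Then $\min v\le w\le\max v$, and $w=v$ on $\partial\Omega$ by (8). Moreover $|w(x)-w(y)|\le C_0\int_{[x,y]}g\,ds$ for all $x,y$. By (F3), $w$ is Lipschitz and $|\nabla w|\le2C_0g$ a.e. ∎

**Proof of Theorem 2(b).** Let $u\in L^{1,p}(\Omega)$ and $v\in C_c^\infty(\mathbb R^2)$. Take $w$ from Lemma 5 and put $\psi=v-w$. This function is bounded and Lipschitz, vanishes on $\partial\Omega$, and has gradient in $L^q$.

Fix $\zeta\in C_c^\infty(\mathbb R^2)$ equal to 1 near the origin, and set
$$\psi_n(x)=\zeta(x/n)\,\operatorname{sgn}\psi(x)\,\big(|\psi(x)|-\tfrac1n\big)_+.$$
The restriction of $\psi_n$ to $\Omega$ is Lipschitz with compact support in $\Omega$. By (F1), $\int_\Omega\nabla u\wedge\nabla\psi_n=0$.

Also $\nabla\psi_n\to\nabla\psi$ in $L^q$. Indeed, $\zeta(\cdot/n)\chi_{\{|\psi|>1/n\}}\nabla\psi\to\nabla\psi$ by dominated convergence, since $\nabla\psi=0$ a.e. on $\{\psi=0\}$. The term containing $\nabla\zeta$ has norm $O(n^{2/q-1})$, which tends to zero because $q>2$.

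Therefore $\int_\Omega\nabla u\wedge\nabla\psi=0$, and
$$\Big|\int_\Omega\nabla u\wedge\nabla v\Big|=\Big|\int_\Omega\nabla u\wedge\nabla w\Big|\le C\|\nabla u\|_{L^p(\Omega)}\|\nabla v\|_{L^q(K)}.$$
So $\nabla v|_K\mapsto-\int_\Omega\nabla u\wedge\nabla v$ is a well-defined bounded linear functional on a subspace of $L^q(K;\mathbb R^2)$. By the Hahn–Banach theorem there is $F\in L^p(K;\mathbb R^2)$ with $\|F\|_{L^p(K)}\le C\|\nabla u\|_{L^p(\Omega)}$ and
$$\int_\Omega\nabla u\wedge\nabla v+\int_KF\wedge\nabla v=0\qquad\text{for all }v\in C_c^\infty(\mathbb R^2).$$
By (F1), the field equal to $\nabla u$ on $\Omega$ and to $F$ on $K$ is the gradient of some $U\in L^{1,p}(\mathbb R^2)$. Since $\Omega$ is connected, $U=u$ on $\Omega$ after adding a constant. This proves (E$_N$) with $N=1+C$. ∎

## 5. Bounded domains

**Proof of Theorem 1.** By Theorem 2, it suffices to show that a bounded domain $\Omega$ is a $W^{1,p}$-extension domain if and only if (E$_N$) holds for some $N$. This is well known [HK], and we include the argument. Here constants may depend on $\Omega$. Fix discs $B_0\Subset\Omega\Subset B$.

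Assume (E$_N$), and let $U$ be the extension of $u\in W^{1,p}(\Omega)$. The Poincaré inequality on $B$ gives $\|U-\langle u\rangle_{B_0}\|_{L^p(B)}\le C\|\nabla U\|_p$. So $Eu=\zeta U$ is a bounded extension, where $\zeta\in C_c^\infty(B)$ is a fixed function equal to 1 on $\Omega$.

Conversely, let $E$ be a $W^{1,p}$-extension operator. Then
$$\|u-\langle u\rangle_{B_0}\|_{L^p(\Omega)}\le C\|\nabla u\|_{L^p(\Omega)}\qquad\text{for }u\in W^{1,p}(\Omega).\tag{9}$$
If not, there are $u_n$ with $\langle u_n\rangle_{B_0}=0$, $\|u_n\|_{L^p(\Omega)}=1$ and $\|\nabla u_n\|_{L^p(\Omega)}\to0$. By Rellich's theorem for $Eu_n$ on $B$, a subsequence converges in $L^p(\Omega)$. The limit is a constant with mean zero and norm one, which is impossible.

Truncation and Fatou's lemma extend (9) to all $u\in L^{1,p}(\Omega)$. Hence $U=E(u-\langle u\rangle_{B_0})+\langle u\rangle_{B_0}$ verifies (E$_N$) for some $N$. ∎

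**The exponent in Theorem 2(a) is optimal.** For $0<\alpha<1$ let
$$\Omega_\alpha=\{re^{it}:0<r<1,\ 0<t<2\pi-\alpha\},\qquad\lambda=(2\pi-\alpha)/\alpha.$$
Extend $u\in L^{1,p}(\Omega_\alpha)$ to the unit disc by $U(re^{-it})=u(re^{i\lambda t})$ for $0<t<\alpha$. The traces agree on both radii. The integral of $|\nabla U|^p$ over the added sector is at most $\lambda^{p-1}\int_{\Omega_\alpha}|\nabla u|^p$. Extending from the disc to the plane gives (E$_N$) with $N^p=C(p)\alpha^{1-p}$.

On the other hand, $d\le\alpha$ on the closed unit disc. So every curve from $0$ to $1$ has $\int_\gamma d^{1-p}\,ds\ge\alpha^{1-p}$, and (C$_A$) forces $A\ge N^p/C(p)$. Since $N\to\infty$ as $\alpha\to0$, the exponent $p$ cannot be lowered.
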